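\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\dn}{\delta\nu}
\newcommand{\sG}{\mathsf G}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sB}{\mathsf B}
\allowdisplaybreaks

\title{Bubbling geometries from the plane wave matrix model\\
at finite string coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the planar limit, the localized integral of the plane wave matrix model is
known to reproduce the charge densities of the Lin--Maldacena geometries.
We analyze this integral without the planar limit, for vacua with any fixed
number of conducting disks. We prove that the charge densities emerge whenever
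the number of eigenvalues per unit length grows faster than a logarithm, and
that they do not emerge when it tends to zero. We also find the leading
corrections to the free energy. Apart from a vacuum-independent term, a disk
of radius $R_s$ adds $\frac12R_s(1-\zeta(3)e^{-2\Phi_s}/\pi^2)$ to $\log Z$,
where $\Phi_s$ is the dilaton at its rim. The formula holds at weak, finite
and strong string coupling, so this correction consists of a tree-level and a
one-loop term only. The proof rests on an exact determinant formula for the
associated Fermi gas.
\end{abstract}

\section{Introduction}

In the gauge/string duality \cite{Maldacena}, a smooth space-time is an
approximate description of a strongly coupled quantum system. A derivation of
the space-time from that system should therefore say when the approximation
holds and what corrects it.

The plane wave matrix model (PWMM) \cite{BMN} is a good place to ask these
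questions. Its vacua are labeled by representations of $SU(2)$. Each has a
type IIA dual, found by Lin and Maldacena \cite{LM} and studied further in
\cite{Ling,vanAnders}, which is determined by a system of charged conducting
disks. On the gauge theory side, localization reduces a quarter BPS sector to
an eigenvalue integral \cite{Loc}.

Asano, Ishiki, Okada and Shimasaki \cite{AIOS} wrote this integral as an
interacting Fermi gas in the case of one disk. They found that its
Thomas--Fermi density obeys the same equation as the charge density on the
disk. This was extended to several disks in \cite{AIS}. Both works take the
't~Hooft limit, keep the leading order in $\alpha'$, and assume that each
density is supported on one interval. More recent work has treated the
NS5-brane double scaling limit \cite{NS5a,NS5b}, in which the largest disk
becomes infinite.

In this paper we keep the shape of the disk configuration fixed, let its size
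$L$ in string units grow, and leave the string coupling free. Let $N$ be the
number of eigenvalues. For $N/L\gg\log L$ we prove that the eigenvalue
densities converge to the charge densities, and that the partition function is
\begin{equation}
\log\cZ=-E_{\rm LM}+\frac{\mathcal N}{6g^2}
+\frac12\sum_{s}R_s\Bigl(1-\frac{\zeta(3)}{\pi^2}e^{-2\Phi_s}\Bigr)+\cdots .
\label{intro}
\end{equation}
Here $E_{\rm LM}$ is the electrostatic energy, $\mathcal N$ is the matrix size,
$R_s$ is the radius of the $s$-th disk and $\Phi_s$ is the dilaton at its rim.
We bound the remainder explicitly, and it is small compared with the larger of
the two terms in the sum. No genus expansion is used, and $e^{\Phi_s}$ may
tend to zero, stay finite or diverge. The single-interval property is proved
along the way. We also show that the identification of the densities fails for
$N/L\to0$, so our condition is optimal up to the logarithm.

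Several ingredients come from earlier work. The Fermi gas method is due to
Mari\~no and Putrov \cite{MP}, and its use beyond the 't~Hooft limit is
developed in \cite{GM}. Wiener--Hopf analysis of the edges of a planar density
is standard \cite{CGZ}, and the ratio of gamma functions that we need occurs in
\cite{NS5b}. For the polarized IKKT integral, a planar $\zeta(3)$ correction is
traced to the two edges of the density in \cite{twoedges}. The planar part of
our calculation uses the same mechanism, which we do not claim as new. Rigorous
large-$N$ expansions for fixed interactions, and for the sinh model, are given
in \cite{BGK}. What we add is the formula (\ref{intro}) for general vacua,
including its one-loop term, with control that is uniform in the string
coupling. The tool is a determinant identity modeled on that of
Geronimo--Case and Borodin--Okounkov \cite{BO}.

The paper is organized as follows. Section~\ref{sec2} introduces the integral
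and the limit. In section~\ref{sec3} we solve the electrostatic problem and
compute the dilaton at the rims. Section~\ref{sec4} states and proves the main
result, and section~\ref{sec5} discusses it. The appendices contain the
analysis of the free Fermi gas.

\section{Plane wave matrix model}\label{sec2}

We set the mass parameter to $2$, as in \cite{AIOS}. Consider the vacuum with
$N_s$ copies of the irreducible representation of dimension $D_s$, where
$s=1,\dots,\Lambda$ and $D_1<\dots<D_\Lambda$. We write $N=\sum_sN_s$ and
$\mathcal N=\sum_sN_sD_s$. With instantons omitted, localization gives
\cite{Loc}
\begin{equation}
Z=\int\prod_{s,i}dq_{si}\,e^{-U_s(q_{si})}
\prod_{s,t}\prod_{l}{\prod_{i,j}}'
\left[\frac{\{(2l+2)^2+x^2\}\{(2l)^2+x^2\}}{\{(2l+1)^2+x^2\}^2}
\right]^{1/2}_{x=q_{si}-q_{tj}},
\label{Z}
\end{equation}
where $U_s(q)=\alpha_sq^2$ and $\alpha_s=2D_s/g^2$. The index $l$ runs from
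$|D_s-D_t|/2$ to $(D_s+D_t)/2-1$, and the prime omits the identically vanishing
factors. All our results are statements about this integral.

The Fourier transform of $\log\frac{x^2+b^2}{x^2+a^2}$ is
$2\pi(e^{-a|k|}-e^{-b|k|})/|k|$. Summing over $l$, we find that the pair
potential has the transform $\pi T(k)M_{st}(k)$, with
\begin{equation}
T(k)=\frac{\tanh(k/2)}{k/2},\qquad
M_{st}(k)=e^{-|D_s-D_t||k|}-e^{-(D_s+D_t)|k|}\equiv\delta_{st}+B_{st}(k).
\end{equation}
We use the same letters for the convolution operators, and put $v=\pi T$ and
$w=\pi TB$. In position space $v(x)=-\log\tanh^2(\pi x/2)$, while $w$ is smooth.
The Cauchy identity gives
\begin{equation}
\prod_{i<j}^n\tanh^2\frac{\pi(q_i-q_j)}2=4^n\det K(q_i,q_j),\qquad
K(x,y)=\frac1{4\cosh\frac{\pi(x-y)}2}.
\label{cauchy}
\end{equation}
As an operator $K=(2\cosh p)^{-1}$, where $p=-i\partial_x$. Each diagonal term
$(s,i)=(t,j)$ in (\ref{Z}) equals $\frac\pi2e^{-w_{ss}(0)/2}$. Hence, exactly,
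\begin{equation}
\cZ\equiv\frac{Z}{\prod_s(2\pi)^{N_s}N_s!}
=\int\prod_s\frac{d^{N_s}q}{N_s!}\det K(q_{si},q_{sj})\;
e^{-(\nu,U)-\frac12(\nu,w\nu)} .
\label{cZ}
\end{equation}
Here $\nu_s=\sum_i\delta_{q_{si}}$, and $(\,\cdot\,,\cdot\,)$ includes an
integral over $q$ and a sum over $s$.

We parametrize the vacuum and the coupling by
\begin{equation}
D_s=L\hat D_s,\qquad N_s=AL^2\hat N_s,\qquad g^2=L^2/A .
\end{equation}
The number $\Lambda$ is fixed, and $(\hat D,\hat N)$ stays in a compact subset of
$\{0<\hat D_1<\dots<\hat D_\Lambda,\ \hat N_s>0\}$. The 't~Hooft couplings are
$g^2N_s=L^4\hat N_s$. The limit that we study is
\begin{equation}
L\to\infty,\qquad AL/\log L\to\infty ,
\label{limit}
\end{equation}
with no other condition on $A$. The 't~Hooft limit of \cite{AIOS,AIS} sends
$A\to\infty$ first. Below, $c$ and $C$ are positive constants that do not depend
on $L$ or $A$, and $y_\pm=\max(\pm y,0)$.

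The matrix $M(k)/2|k|$ is the Dirichlet Green function of $-\partial_y^2+k^2$ on
a half line, evaluated at the points $D_s$. It is therefore positive definite
for $k\ne0$. We also have $M_{st}\simeq2|k|\min(D_s,D_t)$ for small $L|k|$, and
$B$ decays exponentially for large $L|k|$. It follows that
\begin{equation}
-B(k)\le e^{-cL|k|}\,\mathbf 1,\qquad |B_{st}(k)|\le Ce^{-cL|k|}.
\label{Bbound}
\end{equation}
In particular, the kernels of $B$ and $w$ are $O(1/L)$.

\section{Gravity dual of PWMM}\label{sec3}

\subsection{Dual geometry}

The dual solution \cite{LM} is built from an axially symmetric potential
$V(r,z)$ on $z>0$, with $V=0$ at $z=0$. It consists of the background
$V_0(r^2z-\frac23z^3)$ and the field of disks of charge $Q_s$ at height $d_s$,
normalized by $\nabla^2V=-4\pi\sigma$. The dictionary is \cite{LM,Ling,AIOS}
\begin{equation}
d_s=\frac\pi2D_s,\qquad Q_s=\frac{\pi^2}8N_s,\qquad V_0=\frac2{\pi^2g^2}.
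\end{equation}
With $\alpha'=1$, a dot for $r\partial_r$ and a prime for $\partial_z$, the
dilaton is
\begin{equation}
e^{4\Phi}=\frac{4(\ddot V-2\dot V)^3}
{-V''\,\dot V^2\,[(\ddot V-2\dot V)V''-(\dot V')^2]^2}.
\label{dilaton}
\end{equation}

Project the charge of each disk onto a diameter with coordinate $x=\pi q/2$,
and write the result as $\frac{\pi^2}8\rho_s(q)dq$. Up to a constant from the
$z^3$ term, the electrostatic energy is $\pi^3/32$ times
\begin{equation}
E_0[\rho]=(\rho,U)+\frac\pi2(\rho,M\rho).
\end{equation}
We define $E_{\rm LM}$ as the minimum of this strictly convex functional over
$\rho_s\ge0$ with $\int\rho_s=N_s$. We now show that the minimizer is
\begin{equation}
\rho^0_s=(f_s)_+,\qquad f_s=\frac{\mu_s-U_s}\pi-(B\rho^0)_s ,
\label{f}
\end{equation}
where $f_s$ is even and analytic, positive on an interval $(-q_s,q_s)$ and
negative outside its closure $I_s$. Moreover
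\begin{equation}
a_s\equiv-f_s'(q_s)>0,\qquad R_s=\frac\pi2q_s,\qquad
e^{-2\Phi_s}=\frac{a_s^2}{2R_s}.
\label{dict}
\end{equation}
Equation (\ref{f}) is the integral equation of \cite{Ling,AIOS,AIS}.

\subsection{Existence of the disks}

Minimize the three-dimensional energy over positive charges $\sigma_s$ of total
$Q_s$ on the whole planes $z=d_s$. Standard potential theory \cite{Landkof}
gives a unique minimizer, which is therefore axially symmetric, and which has
compact support. Its potential satisfies $V\ge C_s$ on the $s$-th plane, with
equality on the support of $\sigma_s$. There are no exceptional points, because
a plane is not thin at any of its points, and $V$ is continuous by the
continuity principle.

For $\tau>0$, consider $u=V(x_1,x_2,z)-V(2\tau-x_1,x_2,z)$ in the region
$x_1>\tau$, $z>0$. It vanishes on the boundary. Its background part is
nonnegative, so $\liminf u\ge0$ at infinity. At a point where $u<0$, the
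reflected point carries no charge, since otherwise its potential would be
$C_s\le V(x_1,x_2,z)$. Thus $u$ is superharmonic on $\{u<0\}$, and this set is
empty by the minimum principle. Hence $V$ is nondecreasing in $r$, and the set
where $V=C_s$ in the $s$-th plane is a disk, of some radius $R_s>0$. By the strong
maximum principle, $\partial_rV>0$ off the disks and the axis.

The Fourier transform of $\sigma_s$ at radius $|k|$ is that of its projection.
The integral representation of the Bessel function $J_0$ then gives
\begin{equation}
V(r,d_s)=\frac1\pi\int_0^\pi W_s(r\cos\varphi)\,d\varphi,\qquad
W_s=\frac\pi4\bigl[\pi(M\rho)_s+U_s\bigr]-\frac23V_0d_s^3 ,
\label{abel}
\end{equation}
where $W_s$ is regarded as a function of $x$. Abel inversion yields
\begin{equation}
W_s(x)=C_s+x\int_0^x\frac{\partial_rV(r,d_s)}{\sqrt{x^2-r^2}}\,dr\qquad(x>0).
\label{abel2}
\end{equation}
So $\pi(M\rho)_s+U_s$ equals a constant $\mu_s$ for $|q|<q_s$ and exceeds it for
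$|q|>q_s$. These are the conditions for $\rho$ to minimize $E_0$, and they give
(\ref{f}). Since $f_s$ is analytic, it cannot vanish on an interval, so there is
charge arbitrarily close to the rim. A ring of radius $r$ has a positive
projection on $|x|<r$. Therefore $f_s>0$ on $(-q_s,q_s)$.

\subsection{Dilaton at the rim}

The variable $\xi=(r-R_s+i(z-d_s))^{1/2}$ maps a neighborhood of the rim, cut
along the disk, to a half disk in $\mathrm{Re}\,\xi>0$. There the positive
function $\Psi=\sqrt r\,\partial_rV$ obeys $\nabla_\xi^2\Psi=3|\xi|^2\Psi/r^2$.
Hopf's lemma gives $\partial_rV(r,d_s)\ge c\sqrt{r-R_s}$ near the rim. By
(\ref{abel2}), $a_s>0$.

The function $\sqrt r(V-C_s)$ obeys the same equation with $3$ replaced by $-1$,
and it vanishes on $\mathrm{Re}\,\xi=0$. It is thus smooth up to this boundary.
Outside the disk $W_s-C_s\simeq\frac\pi2a_s(x-R_s)$, so (\ref{abel}) gives
$V(r,d_s)-C_s\simeq\beta(r-R_s)^{3/2}$ with $\beta=4a_s/(3\sqrt{2R_s})$. Hence
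\begin{equation}
V=C_s+\text{const}\cdot(z-d_s)+\beta\,\mathrm{Re}\,\xi^3+O(\xi^4).
\end{equation}
Inserting this in (\ref{dilaton}) and approaching the rim along $z=d_s$, we obtain
$e^{4\Phi}\to(4/3\beta)^4$. This proves (\ref{dict}).

By scaling, $f_s(q)=AL\hat f_s(q/L)$. The functions $\hat f_s$ and their
derivatives depend continuously on $(\hat D,\hat N)$. Indeed, the term $B\rho^0$
has bounded derivatives, and any limit of solutions is the unique solution of
the limiting problem. So $q_s$ is of order $L$, $a_s$ is of order $A$, and
\begin{equation}
|f_s''|\le CA/L,\qquad |f_s(q)|\ge cA\bigl||q|-q_s\bigr| .
\label{fbound}
\end{equation}
The string coupling $e^{\Phi_s}$ is of order $\sqrt L/A$.

\section{Emergent bubbling geometry}\label{sec4}

The eigenvalue density will differ from $\rho^0$ in a layer of unit width at
each edge. To describe it, put $b=(\log2)/\pi$ and
\begin{equation}
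\eta(x)=\frac1\pi\,\mathrm{arccosh}\frac{e^{\pi x}}2\quad(x\ge b),\qquad
\eta(x)=0\quad(x<b).
\end{equation}
Let $\gamma(x)=\eta(x)/x$, and define
\begin{equation}
\rho^*_s(q)=c_s\,\rho_s^0(q)\,\gamma(q_s-q)\,\gamma(q_s+q),
\label{trial}
\end{equation}
where $c_s$ is fixed by $\int\rho_s^*=N_s$. We write $\dn=\nu-\rho^*$ and
\begin{equation}
\Delta=(A+A^{-1})\log N,\qquad \cE=A^2/L+\Delta+A\sqrt\Delta .
\end{equation}
In the limit (\ref{limit}) one has $\cE=o(L+A^2)$.

\medskip\noindent\textbf{Theorem.} \emph{In the limit (\ref{limit}),}
\begin{equation}
\log\cZ=-E_{\rm LM}+\frac{\mathcal N}{6g^2}
+\frac12\sum_sR_s\Bigl(1-\frac{\zeta(3)}{\pi^2}e^{-2\Phi_s}\Bigr)+O(\cE).
\label{main}
\end{equation}
\emph{Moreover, there is $c_0>0$ such that for all $\psi_s\in H^1(\mathbb R)$
with $|\psi_s|\le1+c_0A$,}
\begin{equation}
\log\bigl\langle e^{(\dn,\psi)}\bigr\rangle\le C\bigl(\|\psi\|_{H^1}^2+\cE\bigr).
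\label{conc}
\end{equation}

The first two terms of (\ref{main}) are of order $A^2L^3$ and $A^2L$. The two
terms in the sum are of order $L$ and $A^2$. At fixed string coupling, both of
these are of order $L$, and the remainder is $O(L^{3/4}\sqrt{\log L})$.

\subsection{Fermi gas model}

Without $w$, each species in (\ref{cZ}) is a free Fermi gas. Its grand partition
function on an interval $J$, in a potential $-h$, is
\begin{equation}
\Xi_J[h]=\sum_{n\ge0}\frac1{n!}\int_{J^n}d^nq\,\det K(q_i,q_j)\,e^{\sum_ih(q_i)}
=\det\bigl(1+e^{h/2}Ke^{h/2}\bigr)_{L^2(J)} .
\end{equation}
We introduce the norm
\begin{equation}
\|h\|_J^2=\sup_{\sigma\in C_c^\infty(J^\circ)}\{2(\sigma,h)-(\sigma,v\sigma)\}.
\end{equation}
It increases with $J$. Since $1/T\le C(1+k^2)$, we have
$\|h\|_J\le C\|h\|_{H^1(J)}$ for $|J|\ge1$.

The appendices prove two inequalities with universal constants. First, for
$|J|\ge1$ and any continuous $h$,
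\begin{equation}
\log\Xi_J[h]\le\frac12\|h\|_J^2+\frac\pi8|J|+C .
\label{upper}
\end{equation}
Second, let $\rho\ge0$ be supported in an interval $I$ with $|I|\ge1$. Suppose
that $\|\rho\|_{C^{1/2}}\le m$ with $m\ge2$, and that
$\|\rho(\cdot+u)+\rho(\cdot-u)-2\rho\|_{L^1}\le m'(u+u^2)$ for $u>0$. If $J$ is
the $2$-neighborhood of $I$, then
\begin{equation}
\log\Xi_J[v\rho]\ge\frac12(\rho,v\rho)+\frac\pi8|I|
-C\Bigl(1+m'+\int_Ie^{-\pi\rho}\Bigr)\log m .
\label{lower}
\end{equation}
The quadratic term is the full planar free energy, and $\frac\pi8|I|$ is the
one-loop term. The error in (\ref{lower}) stays small even when the density is
large, which is what allows us to vary the string coupling freely.

\subsection{Mapping to the gravity side}

The planar action of (\ref{cZ}) is $E[\rho]=(\rho,U)+\frac\pi2(\rho,TM\rho)$. We
show that $\rho^*$ nearly minimizes it, and we compute $E[\rho^*]$.

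\subsubsection*{A single edge}

Let $Y\ge0$ be a random variable such that $e^{-2\pi Y}$ has the arcsine law
on $[0,1]$. Then
\begin{equation}
G(\lambda)=\mathbb E\,e^{-\lambda Y}
=\frac{\Gamma(\frac12+\frac\lambda{2\pi})}{\sqrt\pi\,\Gamma(1+\frac\lambda{2\pi})},
\qquad
\log G=-b\lambda+\frac{\lambda^2}{24}-\frac{\zeta(3)}{4\pi^3}\lambda^3+\cdots,
\end{equation}
and $T(k)=G(ik)G(-ik)$. Since $\eta'(x+b)=(1-e^{-2\pi x})^{-1/2}$, the Laplace
transform of $\eta$ is $e^{-b\lambda}/(\lambda^2G(\lambda))$. That of $T\eta$ is
therefore $e^{-b\lambda}G(-\lambda)/\lambda^2$, so
\begin{equation}
T\eta(x)=\mathbb E\,(x-b+Y)_+ .
\end{equation}
Put $\eta_0=\eta-x_+$ and $\eta_1=T\eta-x_+$. Both decay exponentially. As
$\mathbb EY=b$, the Lipschitz function $\eta_1$ is nonnegative and vanishes for
$x\ge b$. The Laplace transform of $\eta_0$ is
$-\frac1{24}+\frac{\zeta(3)}{4\pi^3}\lambda+\cdots$, and hence
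\begin{equation}
\int x\,\eta_0\,dx=-\frac{\zeta(3)}{4\pi^3}.
\label{moment}
\end{equation}

\subsubsection*{The saddle-point equation}

For a function $\varphi$, write
$[\varphi]_s(q)=a_s\{\varphi(q_s-q)+\varphi(q_s+q)\}$. From (\ref{fbound}) and the
exponential decay of $1-\gamma$ we get $c_s=1+O(L^{-2})$ and
\begin{equation}
\varrho\equiv\rho^*-\rho^0=[\eta_0]+e,\qquad
|e_s(q)|\le C\frac AL\,e^{-\mathrm{dist}(q,I_s)} .
\label{varrho}
\end{equation}
The $L^1$ norm and the total variation of $\varrho$ are $O(A)$.

Equation (\ref{f}) says that $\pi M\rho^0=\mu-U+\pi f_-$. Also
$TU=U+\alpha/6$ and $Tx=x$. With $\mu^*=\mu-\alpha/6$, the force-balance defect
of $\rho^*$ is therefore
\begin{equation}
F\equiv(v+w)\rho^*+U-\mu^*=\pi\,(Tf_-+T\varrho+TB\varrho).
\end{equation}
The operator $T-1$ acts by convolving the second derivative with the
exponentially decaying function $\kappa=(T-1)x_+$. Thus
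$Tf_-=f_-+[\kappa]+O(A/L)$, and the derivative of the error is also $O(A/L)$.
Now $T\eta_0+\kappa=\eta_1$, the term $TB\varrho$ and its derivative are $O(A/L)$,
and $T$ maps $L^2$ to $H^1$. We conclude that
\begin{equation}
F=F^++F^0,\qquad F^+=\pi(f_-+[\eta_1]),\qquad
|F^0|\le\frac{CA}L,\qquad\|F^0\|^2_{H^1(J)}\le\frac{CA^2}L,
\label{F}
\end{equation}
for intervals $J$ of length $O(L)$. The function $F^+$ is nonnegative and
vanishes on the support of $\rho^*$. In the same way,
\begin{equation}
v\rho^*-F=\mu^*-U-w\rho^*=\pi f+O(A/L).
\label{onebody}
\end{equation}

\subsubsection*{The planar action}

Expand $E$ around $\rho^0$, and use $\int\varrho_s=0$ and $\rho^0f_-=0$. This
gives the exact relation
\begin{equation}
E[\rho^*]=E_{\rm LM}-\sum_s\frac{\alpha_sN_s}{12}
+\frac\pi2(\rho^0,Tf_-)+\pi(\varrho,Tf_-)+\frac\pi2(\varrho,TM\varrho).
\end{equation}
The kernel of $T$ decays exponentially, so the last three terms are localized at
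the edges. By (\ref{fbound}) and (\ref{varrho}) they equal
$2\pi\epsilon\sum_sa_s^2+O(A^2/L)$, where
\begin{equation}
\epsilon=\tfrac12(x_+,Tx_-)+(\eta_0,Tx_-)+\tfrac12(\eta_0,T\eta_0).
\end{equation}
Since $T\eta=x$ on the support of $\eta$, we have
$(x_++\eta_0,T(x_-+\eta_0))=0$. Subtracting half of this from $\epsilon$ leaves
$\epsilon=-\frac12(\eta_0,x)$. With (\ref{moment}),
\begin{equation}
E[\rho^*]=E_{\rm LM}-\frac{\mathcal N}{6g^2}
+\frac{\zeta(3)}{4\pi^2}\sum_sa_s^2+O(A^2/L).
\label{Estar}
\end{equation}

\subsection{Fluctuations}

Write $|I|=\sum_s|I_s|$, so that $\frac\pi8|I|=\frac12\sum_sR_s$. By (\ref{dict})
and (\ref{Estar}), the theorem follows from the two bounds
\begin{align}
E[\rho^*]+\log\bigl(\cZ\langle e^{(\dn,\psi)}\rangle\bigr)
&\le\frac\pi8|I|+C(\|\psi\|_{H^1}^2+\cE),\label{goal1}\\
E[\rho^*]+\log\cZ&\ge\frac\pi8|I|-C\cE .\label{goal2}
\end{align}
To prove them, define a measure on configurations with arbitrary particle
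numbers $n_s$ by
\begin{equation}
d\mathbb M=e^{(\nu,v\rho^*)-\frac12(\rho^*,v\rho^*)}
\prod_s\frac{d^{n_s}q}{n_s!}\det K(q_{si},q_{sj}).
\end{equation}
Using the definition of $F$ and $(\rho^*,F^+)=0$, we can rewrite (\ref{cZ}) as
\begin{equation}
e^{E[\rho^*]}\cZ\bigl\langle e^{(\dn,\psi)}\bigr\rangle
=\int_{n_s=N_s}e^{-(\nu,F^+)+(\dn,\psi-F^0)-\frac12(\dn,w\dn)}\,d\mathbb M .
\label{rep}
\end{equation}
For intervals $J_s\supset I_s$ we have
$\|v\rho^*+\phi\|_J^2=(\rho^*,v\rho^*)+2(\rho^*,\phi)+\|\phi\|_J^2$. Therefore
(\ref{upper}) implies
\begin{equation}
\int_{\nu\subset J}e^{(\dn,\phi)}\,d\mathbb M
\le\exp\Bigl(\frac12\|\phi\|_J^2+\frac\pi8|J|+C\Bigr).
\label{dom}
\end{equation}

\subsubsection*{Upper bound}

We first remove the particles outside $J_*=[-C_1L,C_1L]$. By (\ref{cauchy}),
removing a particle can only increase $\det K$. It changes $(\dn,w\dn)$ by
$O(N/L)=O(AL)$. By (\ref{onebody}), its one-body weight in (\ref{rep}) is at most
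$e^{-cAq^2/L}$, with $c$ independent of $C_1$. For large $C_1$, the sum over all
such particles thus costs a factor $\exp(CLe^{-cAL})$, which is bounded. We then
drop the constraint on the particle numbers.

By (\ref{Bbound}), $-w\le\Gamma\equiv\pi T(k)e^{-cL|k|}$. Hence
$e^{-\frac12(\dn,w\dn)}\le\mathbb E\,e^{(\dn,\phi)}$, where the $\phi_s$ are
independent stationary Gaussian fields with covariance $\Gamma$. These fields are
smooth on the scale $L$ and have variance $O(1/L)$. The Gaussian tail bound for
the supremum gives
\begin{equation}
\mathbb P\bigl(\sup\nolimits_{J_*}|\phi|>C_2\bigr)\le Ce^{-cC_2^2L}.
\label{tail}
\end{equation}

The quantity $\|\phi\|_{J_*}^2$ is distributed as $\sum_j\kappa_jg_j^2$, where the
$g_j$ are independent standard normal variables and the $\kappa_j$ are the
eigenvalues of the form $\Gamma$ relative to $v$ on $J_*$. Their sum is at most
$C\,\mathbb E\|\phi\|^2_{H^1(J_*)}\le C$. They also satisfy $\kappa_j\le1-c$. To
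see this, note that for $\sigma$ supported in $J_*$ and $|k|\le1$ we have
$|\hat\sigma(k)|^2\le CL(\sigma,v\sigma)$. For a small constant $c'$, the modes
with $|k|<c'/L$ therefore carry at most half of $(\sigma,v\sigma)$, and the other
modes are damped in $\Gamma$ by a fixed factor. It follows that
\begin{equation}
\mathbb E\,e^{\frac12(1+c)\|\phi\|_{J_*}^2}\le C\quad\text{for some }c>0.
\label{gauss}
\end{equation}

Put $\tilde\phi=\phi+\psi-F^0$. Since $F^+\ge0$, (\ref{dom}) with $J=J_*$ bounds
the integral over $\nu$ by $\exp(\frac12\|\tilde\phi\|_{J_*}^2+CL)$ for every
$\phi$. When $\sup_{J_*}|\phi|\le C_2$, a better bound holds. Take $J_s$ to be the
$1$-neighborhood of $I_s$. If $c_0$ is small, (\ref{fbound}) and (\ref{onebody})
show that a particle in $J_*\setminus J_s$ has weight at most
$Ce^{-cA\,\mathrm{dist}(q,I_s)}$. Removing these particles costs $e^{C/A}$, and
(\ref{dom}) now gives
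\begin{equation}
\exp\Bigl(\frac12\|\tilde\phi\|_{J_*}^2+\frac\pi8|I|+C+C/A\Bigr).
\end{equation}
For any $\varepsilon>0$, (\ref{F}) implies
$\|\tilde\phi\|_{J_*}^2\le(1+\varepsilon)\|\phi\|_{J_*}^2
+C_\varepsilon(\|\psi\|_{H^1}^2+A^2/L)$.
We average over $\phi$ using (\ref{gauss}). On the event
$\sup_{J_*}|\phi|>C_2$ we use H\"older's inequality and (\ref{tail}), with $C_2$
large enough to cancel the factor $e^{CL}$. This proves (\ref{goal1}).

\subsubsection*{Lower bound}

Let $J_s$ now be the $2$-neighborhood of $I_s$. For $t_s\in[\frac12,2]$, let
$\mathbb M_t$ be the measure $\mathbb M$ with $\rho_s^*$ replaced by
$t_s\rho_s^*$, restricted to $J$. We apply (\ref{lower}) with $m=CN$ and $m'=CA$.
These values are allowed because $\varrho$ and the derivative of $\rho^0$ have
total variation $O(A)$. By (\ref{fbound}),
$\int_{I_s}e^{-\pi t_s\rho^*_s}\le C(1+1/A)$. So the total mass of $\mathbb M_t$ is
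at least $\exp(\frac\pi8|I|-C\Delta)$. Together with (\ref{dom}), this shows that
the normalized measure satisfies
\begin{equation}
\log\mathbb E_t\,e^{(\nu-t\rho^*,\phi)}\le\tfrac12\|\phi\|_J^2+C\Delta .
\label{subg}
\end{equation}

Constant $\phi$ and Jensen's inequality give
$|\mathbb E_tn_s-t_sN_s|\le C\sqrt{L\Delta}=o(N)$. By continuity we may choose
$t_s=1+O(\sqrt{L\Delta}/N)$ such that $\mathbb E_tn_s=N_s$. For this choice,
\begin{equation}
\sum_s(1-t_s)^2(\rho_s^*,v\rho_s^*)\le C\Delta .
\label{tilt}
\end{equation}
The generating function of $n_s$ is the Fredholm determinant of a positive
operator, so $n_s$ is a sum of independent Bernoulli variables. If the mean of
such a sum is an integer, it is also the most probable value \cite{JS}; infinite
sums follow by approximation. As $n_s\le2N_s$ with probability at least
$\frac12$, the event $n_s=N_s$ has probability at least $1/(4N_s+2)$.

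Let $\mathbb Q$ be the measure conditioned on these events. By (\ref{subg}) and
(\ref{tilt}), $\log\mathbb E_{\mathbb Q}e^{(\dn,\phi)}\le\|\phi\|_J^2+C\Delta$.
Apply this to $\pm\phi$, scaled so that $\|\phi\|_J^2=\Delta$. The convexity of
$y\mapsto\cosh\sqrt y$ then gives, for every $\phi$,
\begin{equation}
\mathbb E_{\mathbb Q}(\dn,\phi)^2\le C\Delta\|\phi\|_J^2 .
\label{second}
\end{equation}
On $J$ we have $d\mathbb M\ge e^{(\dn,(1-t)v\rho^*)}d\mathbb M_t$. Jensen's
inequality in (\ref{rep}) therefore yields
\begin{equation}
E[\rho^*]+\log\cZ\ge\frac\pi8|I|-C\Delta
+\mathbb E_{\mathbb Q}\Bigl[(\dn,(1-t)v\rho^*)-(\dn,F)-\frac12(\dn,w\dn)\Bigr].
\end{equation}
We estimate the three terms by (\ref{second}). The first is $O(\Delta)$ by
(\ref{tilt}). The second is $O(A\sqrt\Delta)$, since $\|F\|_J\le CA$ by
(\ref{F}). For the third, we use plane waves for $\phi$ together with
(\ref{Bbound}), and obtain
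$C\Delta\int dk\,L(1+k^2)e^{-cL|k|}=O(\Delta)$. This proves (\ref{goal2}) and
completes the proof of the theorem.

\subsection{Range of the geometric description}

Fix $\psi\in H^1(\mathbb R)$ and apply (\ref{conc}) to
$\pm\sqrt{\cE/L}\,\psi(q/L)$. Markov's inequality gives, in probability,
\begin{equation}
\frac1{N_s}\sum_i\psi(q_{si}/L)=\frac1{N_s}\int dq\,\psi(q/L)\rho_s^0(q)
+O\Bigl(\frac{\sqrt{L\cE}}N\Bigr).
\end{equation}
The error is $o(L/N+L^{-3/2})$. The identification of \cite{AIOS,AIS} thus holds
throughout the range (\ref{limit}), which reaches string couplings
$e^{\Phi_s}$ almost as large as $L^{3/2}$.

If $A/\log L\to\infty$, then $\cE=o(A^2)$ and we can also resolve the edge. For
$\psi\in C_c^1(\mathbb R)$, the test functions $\pm\sqrt\cE\,\psi(q_s-q)$ give
\begin{equation}
\frac1{a_s}\sum_i\psi(q_s-q_{si})\longrightarrow\int dx\,\psi(x)\eta(x)
\end{equation}
in probability. The profile $\eta$ is the same for every disk and every vacuum.
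It starts at the distance $(\log2)/\pi$ inside the classical edge.

Finally, suppose that $N/L\to0$, that is, $AL\to0$. Fix all eigenvalues but one.
The conditional weight of that eigenvalue is $e^{-U_s+O(N/L)}$ times a product
of factors $\tanh^2$. Since $\int(1-\tanh^2\frac{\pi x}2)\,dx=4/\pi$, its integral
is at least $c(\sqrt{\pi/\alpha_s}-4N/\pi)\ge c'L/\sqrt{AL}$. The eigenvalue
therefore lies in $I_s$ with probability $O(\sqrt{AL})\to0$. In this regime the
eigenvalues do not describe the disks.

\subsubsection*{D2-brane limit}

The integral for $\mathcal N=8$ super Yang--Mills theory on $R\times S^2$ around
the trivial vacuum is (\ref{cZ}) with $\Lambda=1$, $w=0$ and
$\alpha=2\pi N/\lambda$, where $\lambda=g_{S^2}^2N$ \cite{AIOS}. Our proof
applies with $B=0$, $L=\lambda^{1/3}$ and $A=N/L^2$. Now $f$ is a parabola, with
$q_1=(3\lambda)^{1/3}/2$ and $a_1=2(3\lambda)^{1/3}N/\lambda$, and we find
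\begin{equation}
\log\cZ=-\frac{9\pi}{10}\frac{N^2}{(3\lambda)^{1/3}}+\frac{\pi N^2}{6\lambda}
-\frac{3^{2/3}\zeta(3)}{\pi^2}\frac{N^2}{\lambda^{4/3}}
+\frac\pi8(3\lambda)^{1/3}+O(\cE).
\end{equation}
The first term is the Thomas--Fermi free energy of \cite{AIOS}.

\section{Summary and discussion}\label{sec5}

We have shown that the localized integral of PWMM reproduces the
Lin--Maldacena charge densities without a planar limit, and we have located the
boundary of this regime up to a logarithm. We have also computed the leading
corrections to the free energy. The term $\mathcal N/6g^2$ is the same for all
vacua with a given matrix size. The first vacuum-dependent correction is a sum
over the rims of the disks, and it involves only their radii and the local
dilaton.

At fixed string coupling this correction is of relative order $L^{-3}$. Since
the squared radius of $S^5$ at a rim is $4R_s\alpha'$ \cite{LM}, this is order
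$\alpha'^3$. The correction has a term $\zeta(3)e^{-2\Phi}$ and a term
independent of $\Phi$. Our error bound excludes any other dependence on the
coupling at this order. The eight-derivative action of type IIA string theory
has the same structure \cite{GV}. We have not evaluated that action on these
backgrounds, so (\ref{main}) is a prediction for such a calculation. The recent
results of \cite{HILW,complete} may make it feasible.

Two limitations remain. The integral (\ref{Z}) omits instantons, whose effect is
studied for $2\times2$ matrices in \cite{inst}. They may matter in PWMM itself
when the string coupling is not small. Also, we have kept the number of disks
fixed and their shape in a compact set. This excludes the NS5-brane limit and
vacua with very many disks, where the bound $\kappa_j\le1-c$ is no longer
uniform.

\appendix

\section{An exact formula for the Fermi gas}\label{appA}

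Let $\rho$ be real and smooth, with support in an interval $I$. It may take
either sign. Put
\begin{equation}
h=v\rho,\quad H=e^{h/2},\quad\theta(x)=\pi\int_x^\infty\rho,\quad
P_\pm=\pm p-\pi\rho=\pm e^{\mp i\theta}p\,e^{\pm i\theta}.
\end{equation}
Let $n(y)=(1+e^y)^{-1}$, $\bar n=1-n$, $n_\pm=n(P_\pm)$ and
$\bar n_\pm=\bar n(P_\pm)$. Let $\chi\in C_c^\infty$ take values in $[0,1]$, and
set $\omega=\chi^2$. We prove
\begin{equation}
\det(1+\chi HKH\chi)=e^{\frac12(\rho,v\rho)}\det\bigl(\sG_0(1-\sY)\bigr),\qquad
\sY=\bar n_+\bar n_-+n_+(1-\omega)n_- ,
\label{exact}
\end{equation}
where $\sG_0=1+1/\cosh p$. We will use that $\tanh(p/2)$ has the kernel
$i/\sinh\pi(x-y)$, and that operators with Schwartz kernels are of trace class.

The function $\mathfrak g(z)=\int dy\,\rho(y)\log\tanh\frac{\pi(z-y)}2$ is bounded
and holomorphic in the strip $0<\mathrm{Im}\,z<\frac12$. It is imaginary on the
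upper boundary and equals $-h/2+i\theta$ on the lower one. The domain of
$e^{-p/2}$ is the Hardy space of this strip, and $\|e^{-p/2}\varphi\|$ is the norm
of $\varphi$ on the upper boundary. Multiplication by $e^{-\mathfrak g}$ preserves
both the space and this norm. Therefore $e^{-p}=He^{P_-}H$. Transposition of
kernels exchanges $P_+$ and $P_-$, so we obtain
\begin{equation}
e^{P_\pm}=H^{-1}e^{\pm p}H^{-1},\qquad
\bar n_\pm H\varphi=n_\pm H^{-1}e^{\pm p}\varphi
\label{key}
\end{equation}
for $\varphi$ in the domain of $e^{\pm p}$.

Define the bounded operators
\begin{equation}
\sB=KH+e^pKH^{-1},\qquad\sG=H\sB+H^{-1}e^{-p}\sB,\qquad
\sX=n_+\bar n_-+\bar n_+n_- .
\end{equation}
Both $\sG$ and $\sX$ are invariant under transposition. For $\rho=0$ they reduce
to $\sG_0$ and $\sG_0^{-1}$. From (\ref{key}) we get
\begin{equation}
n_-\sG=H\sB,\qquad\bar n_-\sG=H^{-1}e^{-p}\sB,\qquad\sB n_+=KH,
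\label{rel}
\end{equation}
where the last relation is the transpose of $n_-(H+H^{-1}e^{-p})K=HK$. Using
(\ref{key}) again, together with $(e^p+e^{-p})K=1$, we find
\begin{equation}
\sX\sG=(n_+H^{-1}e^{-p}K+\bar n_+HK)H+(n_+H^{-1}K+\bar n_+He^pK)H^{-1}
=n_++\bar n_+=1 .
\end{equation}
By transposition $\sG\sX=1$ as well. Also $n_-\sG n_+=HKH$ by (\ref{rel}). The
operator $n_+\omega n_-$ is of trace class, because
$n(p)\,\omega e^{2i\theta}\,n(-p)$ has a Schwartz kernel in momentum space. Hence
\begin{equation}
\det(1+\chi HKH\chi)=\det(1+\sG n_+\omega n_-)=\det\bigl(\sG(1-\sY)\bigr).
\end{equation}

It remains to show that $\det(\sG\sG_0^{-1})=e^{\frac12(\rho,v\rho)}$. The
difference $\sG-\sG_0$ has a Schwartz kernel. Replace $\rho$ by $t\rho$ in all the
operators, and let $h$ keep its value at $t=1$. With
$\tau_\pm=n_\pm-\bar n_\pm$, (\ref{rel}) and its transpose give
$\partial_t\sG=\frac12(h\tau_-\sG+\sG\tau_+h)$. Thus
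\begin{equation}
\partial_t\log\det(\sG\sG_0^{-1})
=\tfrac12\Tr\bigl(h\tau_-+\tau_+h+[\sG-1,\tau_+h]\,\sX\bigr).
\end{equation}
Both products in the commutator are of trace class, and $\sX$ commutes with
$\sG$. The last term therefore has zero trace. The operator $h\tau_-+\tau_+h$ has
the Schwartz kernel
\begin{equation}
i\,\frac{h(x)e^{i\vartheta}-h(y)e^{-i\vartheta}}{\sinh\pi(x-y)},\qquad
\vartheta=-\pi t\int_y^x\rho ,
\end{equation}
whose diagonal is $ih'/\pi+2t\rho h$. The derivative is thus $t(\rho,h)$, and
integration over $t$ proves (\ref{exact}).

\section{Bounds on the determinant}\label{appB}

We take $\chi=1$ on the $1$-neighborhood of $I$ and $\chi=0$ outside its
$2$-neighborhood $J$, with a fixed profile in between. The left side of
(\ref{exact}) then lies between $\Xi_I[h]$ and $\Xi_J[h]$. We write $\simeq$ for
equality up to an operator whose trace norm is bounded independently of $\rho$
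and $I$.

\subsubsection*{The one-loop term}

We use two facts. First, $[\chi,n_\pm]\simeq0$, since these commutators are
unitarily equivalent to $[\chi,n(\pm p)]$. Second,
\begin{equation}
(1-\omega)n_\pm\simeq(1-\omega)n(\pm p).
\end{equation}
Indeed, $\theta$ is constant on each side of $I$. On each side, the difference is
therefore a bounded multiple of the kernel $1/\sinh\pi(x-y)$, restricted to two
half lines at unit distance. Expanding $1/\sinh$ in exponentials writes this
kernel as a convergent sum of operators of rank one.

Let $\sY_0=2n(p)\bar n(p)=1-\sG_0^{-1}$, and let $\Pi$ project onto the
complement of $I$. The operator $\sY_0$ has a smooth, exponentially decaying
kernel, and $0\le\sY_0\le\frac12$. The two facts above give
\begin{equation}
\sY\simeq\chi\bar n_+\chi\bar n_-+(1-\omega)\sY_0
\simeq\chi\bar n_+\chi\bar n_-+\Pi\sY_0\Pi,\qquad\Pi\sY_0\Pi\chi\simeq0 .
\end{equation}
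Hence
\begin{equation}
1-\sZ\equiv(1-\Pi\sY_0\Pi)^{-1}(1-\sY)\simeq1-\chi\bar n_+\chi\bar n_- .
\end{equation}
Jacobi's formula for complementary minors gives
$\det(\sG_0(1-\Pi\sY_0\Pi))=\det(\sG_0)_{L^2(I)}$. By the Akhiezer--Kac theorem
\cite{BS}, the logarithm of this determinant is
$|I|\int\frac{dk}{2\pi}\log(1+1/\cosh k)+O(1)=\frac\pi8|I|+O(1)$. So (\ref{exact})
becomes
\begin{equation}
\log\det(1+\chi HKH\chi)=\frac12(\rho,v\rho)+\frac\pi8|I|+\log|\det(1-\sZ)|+O(1).
\label{split}
\end{equation}
Put $\mathcal T=\Tr\chi\bar n_+\chi\bar n_-=\|\bar n_+^{1/2}\chi\bar n_-^{1/2}\|_2^2\ge0$,
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Then
\begin{equation}
\mathrm{Re}\,\Tr\sZ=\mathcal T+O(1),\qquad\|\sZ\|_2^2\le\mathcal T+C .
\label{TZ}
\end{equation}

\subsubsection*{Proof of (\ref{upper})}

Write $|1-\sZ|^2=1+\mathsf u$. Since $\log(1+y)\le y$,
\begin{equation}
\log|\det(1-\sZ)|\le\tfrac12\Tr\mathsf u
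=-\mathrm{Re}\,\Tr\sZ+\tfrac12\|\sZ\|_2^2\le C .
\end{equation}
This proves (\ref{upper}) on the interval $I$ for $h=v\rho$. For a general $h$
with $\|h\|_I<\infty$, the Riesz representation theorem gives
$\rho_j\in C_c^\infty(I^\circ)$ such that $(\rho_j,v\rho_j)\to\|h\|_I^2$ and
$v\rho_j\to h$ in $L^2(I)$. We pass to a subsequence that converges almost
everywhere, and apply Fatou's lemma.

\subsubsection*{Proof of (\ref{lower})}

By mollification we may assume that $\rho\ge0$ is smooth. We first show that
\begin{equation}
\|\sY\|\le1-c/m^2 .
\label{gap}
\end{equation}
Let $\varphi(y)=S\tanh(y/S)$ with $S\ge2$. The operator
$-\varphi(P_+)-\varphi(P_-)$ has the kernel
\begin{equation}
2k_S(x-y)\,\frac{\sin(\pi\int_y^x\rho)}{x-y},\qquad
k_S(u)=\frac{S^2u}{2\sinh(\pi Su/2)} .
\end{equation}
Here $k_S$ is the kernel of $\cosh^{-2}(p/S)$, and it has unit integral. The
quotient differs from $\pi\sqrt{\rho(x)\rho(y)}$ by at most
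$C(m|x-y|^{1/2}+m^3|x-y|^2)$. Take $S=Cm^2$ with $C$ large. By Schur's test, the
operator then differs from $2\pi\sqrt\rho\,\cosh^{-2}(p/S)\sqrt\rho$ by at most
$1$ in norm. Thus
\begin{equation}
-1\le-\varphi(P_+)-\varphi(P_-)\le2\pi\rho+1 .
\end{equation}
We combine this with the scalar inequalities $n\ge\frac cS(1-\varphi)$ and
$\bar n\ge\frac cS(1+\varphi)$, and with $\rho\le m\omega$. The result is
\begin{equation}
n_++n_-\ge c/S,\qquad\bar n_++\bar n_-+\omega\ge c/S .
\label{opineq}
\end{equation}

For unit vectors $\mathsf f$ and $\mathsf g$, put $\mathsf f_1=\bar n_+\mathsf f$,
$\mathsf f_2=n_+\mathsf f$, $\mathsf g_1=\bar n_-\mathsf g$ and
$\mathsf g_2=n_-\mathsf g$. The number
$\varepsilon=2-2\,\mathrm{Re}\langle\mathsf f,\sY\mathsf g\rangle$ is a sum of
nonnegative terms:
\begin{align}
\varepsilon={}&2\langle\mathsf f,n_+\bar n_+\mathsf f\rangle
+2\langle\mathsf g,n_-\bar n_-\mathsf g\rangle+\|\mathsf f_1-\mathsf g_1\|^2\nonumber\\
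&+\|\sqrt{1-\omega}\,(\mathsf f_2-\mathsf g_2)\|^2
+\|\chi\mathsf f_2\|^2+\|\chi\mathsf g_2\|^2 .
\end{align}
In particular $\|\mathsf f_j-\mathsf g_j\|^2\le2\varepsilon$ for $j=1,2$. The
expectations of $n_+$ in $\mathsf f_1$, of $n_-$ in $\mathsf g_1$, of $\bar n_+$ and
$\omega$ in $\mathsf f_2$, and of $\bar n_-$ in $\mathsf g_2$ are all at most
$\varepsilon$. Hence (\ref{opineq}) gives
$\|\mathsf f_1\|^2+\|\mathsf f_2\|^2\le CS\varepsilon$. Since
$\mathsf f_1+\mathsf f_2=\mathsf f$, we obtain $\varepsilon\ge c/S$, which is
(\ref{gap}).

It follows that $1+\mathsf u\ge cm^{-4}$. On this range
$\log(1+y)\ge y-Cy^2\log m$. Using $\|\mathsf u\|_2\le C\|\sZ\|_2$ and (\ref{TZ}),
we get
\begin{equation}
\log|\det(1-\sZ)|\ge-C(1+\mathcal T)\log m .
\label{detlow}
\end{equation}

Finally we estimate $\mathcal T$. Evaluating the trace in momentum space gives
$\mathcal T=\frac1{2\pi}\langle\Psi,\beta(p)\Psi\rangle$, where
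$\Psi=\chi e^{2i\theta}$ and
\begin{equation}
\beta(k)=\int dy\,\bar n(y+k)\bar n(-y)=\frac k{1-e^{-k}}
=1+\frac k2+\int du\,\frac{\pi(1-\cos ku)}{2\sinh^2\pi u}.
\end{equation}
In position space this reads
\begin{align}
2\pi\mathcal T={}&\int dx\,\chi^2(1-\pi\rho)
+\int\frac{\pi\,du}{2\sinh^2\pi u}\int dx\,\Bigl[\chi(x)^2\nonumber\\
&\qquad-\chi(x+\tfrac u2)\chi(x-\tfrac u2)
\cos\Bigl(2\pi\int_{x-u/2}^{x+u/2}\rho\Bigr)\Bigr].
\end{align}
Replacing the product of cutoffs by $\chi(x)^2$ changes the inner integral by
$O(u^2)$. Replacing the argument of the cosine by $2\pi u\rho(x)$ changes it by
$O(m'(u^2+|u|^3))$, by the assumption on the second differences of $\rho$. What
remains is $\int\chi^2\beta(-2\pi\rho)$. As $\beta(-2\pi\rho)\le Ce^{-\pi\rho}$,
\begin{equation}
\mathcal T\le C\Bigl(1+m'+\int_Ie^{-\pi\rho}\Bigr).
\end{equation}
Together with (\ref{split}) and (\ref{detlow}), this proves (\ref{lower}).

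\end{document}
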